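\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remarks}[lemma]{REMARKS}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\capa}{cap}

\title{Semipolar sets, Hausdorff measure\\ and horizontal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hansen and Netuka proved that sets of finite intrinsic Hausdorff measure $m_G$, formed with the level sets of a Green function $G$, are semipolar. We turn this sufficient condition into a characterization.

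For the space-time process of any heat kernel with two-sided bounds $t^{-\a/\b}\Phi_j(d(x,y)t^{-1/\b})$ on a metric measure space, a set is semipolar if and only if, apart from a polar set, it has $\sigma$-finite measure $m_G$. This happens if and only if, apart from a polar set, it is covered by countably many graphs of functions satisfying $|f(x)-f(y)|\le L\,d(x,y)^\b$. For the heat equation, a set of $\sigma$-finite measure is polar exactly when it meets each such graph in a null set. The expected number of visits to a semipolar set is computed explicitly.

For general Green functions the converse fails, as is shown on the infinite-dimensional torus. It becomes true for all kernels considered by Hansen and Netuka if $m_G$ is replaced by a smaller measure generated by the capacity.

Keywords: Heat equation; heat kernel; semipolar set; polar set; Hausdorff measure; parabolic rectifiability; space-time process

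MSC 2020: 28A75; 28A78; 31C15; 31D05; 35K08; 60J45
\end{abstract}

\section{Introduction}

In \cite{TW}, S.J.~Taylor and N.A.~Watson studied the exceptional sets for the heat equation on $\R^{n+1}$ by means of the $n$-dimensional parabolic Hausdorff measure~$m_P$. Up to normalization, it is obtained by covering with boxes of spatial side $\rho$ and duration $\rho^2$, each counted with weight $\rho^n$. They proved that null sets are polar and asked whether sets of finite measure are semipolar.

W.~Hansen and I.~Netuka \cite{HN} answered this question by a theorem on general kernels $G$ on a locally compact space $X$. Put $B(x,\rho):=\{G(x,\cdot)>1/\rho\}$ and
\[
m_G(A):=\lim_{\delta\to0}\ \inf\Bigl\{\sum_j\rho_j\colon A\subset\bigcup_jB(x_j,\rho_j),\ 0<\rho_j<\delta\Bigr\}.
\]
Call a Borel set \emph{$G$-semipolar} (\emph{$G$-polar}) if it carries no measure $\nu\neq0$ whose potential $G\nu:=\int G(\cdot,y)\,d\nu(y)$ is finite and continuous (bounded). By \cite[Theorem 3.3]{HN}, a set with $m_G(A)<\infty$ lies in a $G$-semipolar Borel set. For the heat equation, $m_G$ and $m_P$ are comparable \cite[Corollary 5.4]{HN}.

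Two questions remain. Does this criterion, together with the polar sets, account for \emph{all} semipolar sets? And which sets of finite measure are polar? For the heat equation we answer both. A \emph{horizontal graph} is the graph $\Gamma\subset\R^n\times\R$ of a function $f$ on a compact set $E\subset\R^n$ such that, for some constant~$L$,
\begin{equation}\label{hor-heat}
|f(x)-f(y)|\le L|x-y|^2,\qquad x,y\in E.
\end{equation}

\begin{theorem}\label{T1}
For the heat equation and any set $A\subset\R^{n+1}$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $A$ is semipolar.
\item[\rm(b)] $A$ is the union of a polar set and countably many sets of finite measure~$m_P$.
\item[\rm(c)] $A$ is covered by a polar set and countably many horizontal graphs.
\end{itemize}
Such a set $A$ is polar if and only if $m_P(A\cap\Gamma)=0$ for every horizontal graph~$\Gamma$.
\end{theorem}

Horizontal hyperplanes would not suffice in (c); see Remarks \ref{rem}. The first part of Theorem \ref{T1} holds for all heat kernels on metric measure spaces treated in \cite[Section 7]{HN}. No symmetry, conservativeness or H\"older continuity of the kernel is required.

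\begin{theorem}\label{T2}
Let $G$ be the space-time Green function of a heat kernel on $(X,d,\mu)$ satisfying {\rm(CK), (E), (B)} of Section \ref{metric}. Then {\rm(a), (b), (c)} are equivalent for all $A\subset X\times\R$, with $m_G$ in place of $m_P$ and $d(x,y)^\b$ in place of $|x-y|^2$.
\end{theorem}

One might hope that (a) and (b) are equivalent for every Green function. This is false, even for the space-time processes of \cite[Section 6]{HN}; see Theorem~\ref{counter}. To obtain a characterization for all kernels, we define, for Borel sets $A$,
\begin{equation}\label{gamma}
\capa(A):=\sup\{\nu(A)\colon G\nu\le1\},\qquad \g(A):=\sup\sum_j\capa(A_j),
\end{equation}
the last supremum being over all finite Borel partitions $(A_j)$ of $A$.

\begin{theorem}\label{T3}
Let $G$ satisfy {\rm(i)--(iii)} of Section \ref{kernel}. Then $\g$ is a Borel measure, $\g\le m_G$, and a Borel set is $G$-semipolar if and only if $\g$ is $\sigma$-finite on it.
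\end{theorem}

This contains the theorem of Hansen and Netuka, and the example just mentioned shows that it is strictly stronger. In the setting of Theorem \ref{T2}, the expected number of visits to a Borel set $A$, starting from $z$, equals $\int_AG(z,\cdot)\,d\g$. For the heat equation with the normalized Gauss--Weierstrass kernel, $\g$ is exactly the lift of Lebesgue measure on every horizontal graph.

Let us indicate what is taken from earlier work. Descriptions of semipolar sets by disjoint non-polar subsets and by measures dominating the capacity go back to Dellacherie \cite{De}, Hansen \cite{Ha}, and Dellacherie, Feyel and Mokobodzki \cite{DFM}. Theorem~\ref{T3} and the formula for the number of visits belong to this circle of ideas. Our proof of the former needs neither a process nor a balayage space. The main new results are the geometric ones, Theorems \ref{T1} and \ref{T2}, and the counterexample.

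Horizontal graphs come from Mattila's theory of parabolic rectifiability \cite{Ma22,Ma26}, and Lemma \ref{cone} adapts the covering argument of \cite[Lemma 15.14]{Ma95} and its parabolic version in \cite{Ma22}. The last assertion of Theorem \ref{T1} is an analogue of Vitushkin's conjecture on analytic capacity. A related but different problem, for Lipschitz caloric functions in dimension $n+1$, is raised in \cite{MPT}. For hitting criteria in terms of thermal energy, see \cite{KX}.

Section \ref{kernel} contains the proof of Theorem \ref{T3}. In Section \ref{metric} we turn to heat kernels and count visits. Theorem \ref{T2} is proved in Section \ref{graphs}, the key being a maximum principle with a density term (Lemma \ref{max}). Section \ref{heat} treats the heat equation and its fractional versions, and Section \ref{torus} gives the counterexample. Numbered references to \cite{HN} are to the arXiv version.

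\section{The measure generated by a kernel}\label{kernel}

In this section $X$ is locally compact and second countable, measures are positive Radon measures unless they are $\g$, and $G\colon X\times X\to[0,\infty]$ is a Borel function subject to the conditions of \cite[Section 3]{HN}:
\begin{itemize}
\item[(i)] Each $G(\cdot,y)$ is lower semicontinuous and unbounded near $y$.
\item[(ii)] Off the diagonal, $G$ is continuous (by which we also mean finite).
\item[(iii)] If $K$ is compact, then $G$ is bounded on $(X\setminus L)\times K$ for some compact~$L$.
\end{itemize}
Potentials are lower semicontinuous. Hence, if $G\nu$ is finite and continuous, so is $G\sigma$ for every $\sigma\le\nu$. By (i), such a measure $\nu$ has no atoms. By (ii) and (iii),
\begin{equation}\label{off}
G\text{ is bounded on }(X\setminus U)\times K\quad\text{if $K$ is compact, $U$ is open, $K\subset U$}.
\end{equation}
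If $\nu$ has compact support, then $G\nu$ is finite and continuous outside the support.

The set function $\capa$ is countably subadditive, and hence so is $\g$. By definition, $\g$ is superadditive on disjoint sets. So $\g$ is a Borel measure, namely the least one which majorizes every $\nu$ with $G\nu\le1$. Its null sets are the $G$-polar sets. By inner regularity,
\begin{equation}\label{inner}
\g(A)=\sup\sum_j\nu_j(K_j),
\end{equation}
where $K_1,\dots,K_k$ are disjoint compact subsets of $A$, $\nu_j$ is carried by $K_j$, and $G\nu_j\le1$.

\begin{proposition}\label{gm}
For every Borel set $A$, $\g(A)\le m_G(A)$.
\end{proposition}

\begin{proof}
Take $K_j,\nu_j$ as in (\ref{inner}) and disjoint open sets $U_j\supset K_j$. By (\ref{off}), if $\rho$ is small enough, then $B(x,\rho)$ can meet $K_j$ only when $x\in U_j$. So it meets at most one $K_j$. Since $\nu_j(B(x,\rho))\le\rho\,G\nu_j(x)\le\rho$, the measure $\nu:=\sum\nu_j$ satisfies $\nu(B(x,\rho))\le\rho$ for all $x$ and all small $\rho$. Thus $\nu(A)\le m_G(A)$.
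\end{proof}

\begin{lemma}\label{cont}
Let $\nu$ have compact support $K$. Then $G\nu$ is finite and continuous if and only if, for every $\ve>0$, each $y\in K$ has a neighborhood $V$ such that $G(1_V\nu)\le\ve$ on~$X$.
\end{lemma}

\begin{proof}
If the condition holds, then $G\nu$ differs by at most $\ve$ from $G(1_{X\setminus V}\nu)$, which is finite and continuous near $y$. Conversely, suppose that $G\nu$ is finite and continuous, and let open sets $V_k$ decrease to $\{y\}$. The continuous functions $G(1_{V_k}\nu)$ decrease to $0$. The convergence is uniform on a compact neighborhood of $K$ by Dini's theorem, and outside this neighborhood by (\ref{off}).
\end{proof}

The next lemma is a version for kernels of a result of Dellacherie; cf.\ \cite{De}.

\begin{lemma}\label{ccc}
In a $G$-semipolar Borel set $A$, every family of disjoint Borel sets which are not $G$-polar is countable.
\end{lemma}

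\begin{proof}
a) There is a Polish topology $\tau$ on $A$ which is finer than the given one and has the same Borel sets \cite[Theorem 13.1]{Ke}. The probability measures on $(A,\tau)$ form a complete separable space under the bounded Lipschitz metric $\Delta$, which metrizes weak convergence \cite[Chapter 11]{Du}.

Suppose that the assertion fails. By inner regularity, there are $a<\infty$ and an uncountable set $S$ of pairs $(K,\nu)$, where the sets $K\subset A$ are disjoint and $\tau$-compact, $\nu$ is a probability measure on $K$, and $G\nu\le a$. The Vietoris topology for $K$ and the metric $\Delta$ for $\nu$ make $S$ second countable. Discarding countably many pairs, we may assume that $S$ has no isolated points.

b) For finite binary words $\omega$ we choose recursively $(K_\omega,\nu_\omega)\in S$ and relatively compact open sets $V_\omega\supset K_\omega$ in $X$. Given these for a word of length $k$, keep the same pair for $\omega0$. For $\omega1$ take a different pair with $K_{\omega1}\subset V_\omega$ and $\Delta(\nu_{\omega1},\nu_\omega)\le2^{-k}$. Then choose $V_{\omega0},V_{\omega1}$ with disjoint closures contained in $V_\omega$.

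The measures $\sigma_k:=2^{-k}\sum_{|\omega|=k}\nu_\omega$ satisfy $\Delta(\sigma_{k+1},\sigma_k)\le2^{-k}$. So they converge weakly on $(A,\tau)$, and hence on $X$, to a probability measure $\sigma$ carried by $A$.

c) Fix $k$. The sets $F_\omega:=\ov V_\omega$, $|\omega|=k$, are disjoint and compact. For $j\ge k$, their union carries $\sigma_j$, and
\[
\sigma_j(F_\omega)=2^{-k},\qquad G(1_{F_\omega}\sigma_j)\le2^{-k}a.
\]
Hence $1_{F_\omega}\sigma_j\to1_{F_\omega}\sigma$ weakly and $\sigma(F_\omega)=2^{-k}$. In particular, $\sigma$ has no atoms. Since $1_{X\setminus\{x\}}G(x,\cdot)$ is lower semicontinuous for each $x$, we obtain $G(1_{F_\omega}\sigma)\le2^{-k}a$. By Lemma \ref{cont}, $G\sigma$ is finite and continuous, a contradiction.
\end{proof}

Taking a maximal disjoint family, we get the following exhaustion principle.

\begin{corollary}\label{exh}
Let $A$ be a $G$-semipolar Borel set and $\mathcal F$ a class of Borel sets. Suppose that every Borel set $B\subset A$ with $\g(B)>0$ contains some $F\in\mathcal F$ with $\g(F)>0$. Then $A$ is the disjoint union of a $G$-polar Borel set and countably many members of $\mathcal F$.
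\end{corollary}

\begin{proof}[Proof of Theorem \ref{T3}]
a) Let $\g$ be $\sigma$-finite on $A$, and suppose that $A$ carries a measure $\nu\ne0$ with finite continuous potential. Choose a compact $K\subset A$ with $\nu(K)>0$ and $\g(K)<\infty$. By Lemma \ref{cont}, for every $\ve>0$ there is a finite Borel partition $(A_j)$ of $K$ with $G(1_{A_j}\nu)\le\ve$. Then $\capa(A_j)\ge\nu(A_j)/\ve$, and $\g(K)\ge\nu(K)/\ve$. This is impossible for small $\ve$.

b) Let $A$ be $G$-semipolar and let $B\subset A$ be a Borel set with $\g(B)>0$. By Corollary \ref{exh}, it suffices to find $F\subset B$ with $0<\g(F)<\infty$.

Fix a finite measure $\lambda\ne0$ on $B$ with $G\lambda\le1$. By Lemma \ref{ccc}, a maximal disjoint family of $\lambda$-null Borel subsets of $B$ which are not $G$-polar is countable. Removing its union, we may assume that all $\lambda$-null Borel subsets of $B$ are $G$-polar. Then every $\nu$ on $B$ with $G\nu\le1$ has a density with respect to $\lambda$. The essential supremum $g$ of these densities is the supremum of a sequence $(g_i)$ of them, and $\g\le g\lambda$ on $B$. If $\lambda(\{g\le k\})>0$ for some $k$, then $F:=B\cap\{g\le k\}$ is as required.

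c) Otherwise $g=\infty$ $\lambda$-almost everywhere. For each $k\in\N$ we can then choose finitely many disjoint compact sets $K_{kj}\subset B$, each contained in some $\{g_i\ge k\}$, whose union $F_k$ satisfies $\lambda(B\setminus F_k)<2^{-k-1}\lambda(B)$. We have $G(1_{K_{kj}}\lambda)\le1/k$. So $K:=\bigcap_kF_k$ has positive $\lambda$-measure, and $G(1_K\lambda)$ is finite and continuous by Lemma \ref{cont}. This contradicts the assumption on $A$.
\end{proof}

\section{Heat kernels on metric measure spaces}\label{metric}

We adopt the setting of \cite[Section 7]{HN}. Thus $(X,d)$ is a nonempty separable metric space whose open balls $D(x,\rho)$ are relatively compact, and $\mu$ is a Radon measure with full support. The function $p_t(x,y)>0$ is continuous in $(x,y,t)\in X\times X\times(0,\infty)$. Writing $P_tu:=\int p_t(\cdot,y)u(y)\,d\mu(y)$, we assume:
\begin{itemize}
\item[(CK)] $p_{s+t}(x,y)=\int p_s(x,\xi)p_t(\xi,y)\,d\mu(\xi)$.
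\item[(E)] $\sup_{t>0}P_t1=1$.
\item[(B)] For some $\a,\b>0$ and decreasing $\Phi_1,\Phi_2\colon[0,\infty)\to[0,\infty)$ with $\Phi_1(1)>0$ and $\int_0^\infty u^{\a-1}\Phi_2(u)\,du<\infty$,
\[
t^{-\a/\b}\Phi_1\bigl(d(x,y)t^{-1/\b}\bigr)\le p_t(x,y)\le t^{-\a/\b}\Phi_2\bigl(d(x,y)t^{-1/\b}\bigr).
\]
\end{itemize}
Points of $X':=X\times\R$ are written $z=(x,r)$, $w=(y,s)$, and $\pi(z):=x$. We put
\[
G(z,w):=1_{\{r>s\}}\,p_{r-s}(x,y),\qquad P_t'v(z):=P_t\bigl(v(\cdot,r-t)\bigr)(x),
\]
\[
\vr(z,w):=\max\{d(x,y),|r-s|^{1/\b}\},\qquad Z(z,\rho):=\{\vr(z,\cdot)<\rho\}.
\]
The following facts are proved in \cite[Propositions 4.1, 7.6, 7.7 and Theorem 7.5]{HN}.
\begin{itemize}
\item The excessive functions of $(P_t')$ form a balayage space, and there is a Hunt process $(Y_t)$ with this semigroup.
\item $G$ satisfies (i)--(iii). Every bounded potential which is harmonic outside a compact set is $G\nu$ for a measure $\nu$ on this set.
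\item A Borel set is semipolar if and only if it is $G$-semipolar.
\item $m_G$ is comparable to the Hausdorff measure formed with the cylinders $Z(z,\rho)$ and the weights $\rho^\a$.
\end{itemize}
Since $G$ vanishes on the diagonal, $G(z,\cdot)$ is lower semicontinuous as well.

\subsection{Basic estimates}

In this section and the next, constants $C,C_j,c_j\in(0,\infty)$ depend only on $\a,\b,\Phi_1,\Phi_2$. As $\Phi_2$ decreases, $u^\a\Phi_2(u)\le C\int_{u/2}^uv^{\a-1}\Phi_2(v)\,dv$. Therefore
\begin{equation}\label{size}
G\le C_0\,\vr^{-\a},\qquad\lim_{h\to0}\ \sup\{p_t(x,y)\colon t\le h,\ d(x,y)\ge\delta\}=0\quad(\delta>0).
\end{equation}
We also have, as in \cite{GHL},
\begin{equation}\label{vol}
c_0\rho^\a\le\mu(D(x,\rho))\le C\rho^\a,
\end{equation}
\begin{equation}\label{tail}
\psi(\lambda):=\sup_{x,t}\int_{\{d(x,\cdot)\ge\lambda t^{1/\b}\}}p_t(x,y)\,d\mu(y)\to0\quad\text{ as }\lambda\to\infty.
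\end{equation}
Indeed, the upper bound in (\ref{vol}) follows from $P_t1\le1$ and (B) with $t=\rho^\b$. Summation over dyadic annuli then gives $\psi(\lambda)\le C\int_{\lambda/2}^\infty u^{\a-1}\Phi_2(u)\,du$. Finally, by (CK),
\[
\Phi_1(1)(2t)^{-\a/\b}\le p_{2t}(x,x)\le\Phi_2(0)t^{-\a/\b}\Bigl(\Phi_2(0)t^{-\a/\b}\mu\bigl(D(x,\lambda t^{1/\b})\bigr)+\psi(\lambda)\Bigr),
\]
and a fixed large $\lambda$ yields the lower bound in (\ref{vol}).

We shall need the following form of the domination principle.

\begin{lemma}\label{dom}
Let $\nu$ have compact support $K\subset X'$, and let $v\ge0$ be a Borel function with $P_h'v\le v$ for all $h>0$. If $G\nu\le v$ on an open set $U\supset K$, then $G\nu\le v$ on $X'$.
\end{lemma}

\begin{proof}
Let $H(r):=\nu(X\times(-\infty,r))$. By (CK), $P_h'G\nu(z)$ is the integral of $G(z,\cdot)$ over $\{s<r-h\}$ with respect to $\nu$. Since $\vr$ is bounded away from $0$ on $(X'\setminus U)\times K$, (\ref{size}) gives numbers $\eta(h)$, tending to $0$ with $h$, such that
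\[
G\nu(z)\le P_h'G\nu(z)+\eta(h)\bigl(H(r)-H(r-h)\bigr),\qquad z\notin U.
\]
The inequality $G\nu(\cdot,r)\le v(\cdot,r)+\eta(h)H(r)$ is trivial if $H(r)=0$. If it holds for $r-h$, then it holds for $r$: on $U$ by hypothesis, and off $U$ by the last display. So it holds for all $r$. Now let $h\to0$.
\end{proof}

\subsection{The number of visits}

For a Borel set $A\subset X'$, let $N(A)$ be the number of times $t>0$ with $Y_t\in A$, and put $h_A(z):=\mathbb P^z(N(A)\ge1)$. We recall that $h_A$ is the balayage $\hat R_1^A$, so that $A$ is polar if and only if $h_A=0$ \cite[Chapter VI]{BH}. Moreover, $h_A$ is the supremum of the functions $h_K$, $K\subset A$ compact \cite[I.10.19]{BG}.

\begin{proposition}\label{visits}
For every Borel set $A\subset X'$ and every $z\in X'$,
\[
\mathbb E^zN(A)=\int_AG(z,w)\,d\g(w).
\]
In particular, $A$ is polar if and only if it is $G$-polar.
\end{proposition}

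\begin{proof}
a) Let $K$ be compact and let $U_k$ be decreasing relatively compact open neighborhoods of $K$ with $\bigcap\ov U_k=K$. Then $R_1^{U_k}=G\nu_k$ for a measure $\nu_k$ on $\ov U_k$. The masses of the $\nu_k$ are bounded, since $G(z_1,\cdot)$ is bounded away from $0$ on $\ov U_1$ for a suitable $z_1$. A weak limit point $\nu$ is carried by $K$ and satisfies $G\nu\le1$, so that $\nu\le\g$. Off $K$ we have $G\nu\ge R_1^K\ge h_K$. Thus $h_K(z)\le\int_KG(z,\cdot)\,d\g$ if $z\notin K$.

The time coordinate of $Y_t$ decreases strictly, so the process never returns to its starting point. Hence $h_B(z)\le\int_BG(z,\cdot)\,d\g$ for all Borel sets $B$ and all $z$. For the same reason, $N(A)$ is the increasing limit, as $k\to\infty$, of the number of sets $A\cap(X\times[j2^{-k},(j+1)2^{-k}))$, $j\in\mathbb Z$, which are visited. This proves ``$\le$''.

b) Let $\nu$ be carried by a compact $K$, $G\nu\le1$. If $v$ is excessive and $v\ge1$ on $K$, then $(1+\ve)v>1$ near $K$, and so $G\nu\le(1+\ve)v$ by Lemma \ref{dom}. Hence $G\nu\le R_1^K$ and, by lower semicontinuity, $G\nu\le h_K$.

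Now let $\sum a_i1_{A_i}\le G(z,\cdot)$ be a simple function, the $A_i\subset A$ being disjoint. For $K_{ij}\subset A_i$ and $\nu_{ij}$ as in (\ref{inner}),
\[
\sum_{i,j}a_i\nu_{ij}(K_{ij})\le\sum_{i,j}G\nu_{ij}(z)\le\sum_{i,j}h_{K_{ij}}(z)\le\mathbb E^zN(A).
\]
Taking suprema, we obtain ``$\ge$''.
\end{proof}

By Proposition \ref{gm} and (\ref{size}), it follows that
\[
\mathbb E^zN(A)\le C_0\,\delta^{-\a}\,m_G(A)\qquad\text{if }\vr(z,\cdot)\ge\delta\text{ on }A.
\]
So, from such starting points, a set of finite measure is visited only finitely often. The conclusion of \cite[Theorem 7.5]{HN} is that it is visited at most countably often.

\section{Semipolar sets and horizontal graphs}\label{graphs}

We keep the assumptions of Section \ref{metric}. A \emph{horizontal graph} is a compact set $\Gamma\subset X'$ such that, for some $L$,
\[
|r-s|\le L\,d(x,y)^\b\qquad\text{ for all }(x,r),(y,s)\in\Gamma.
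\]
It is the graph of a continuous function $f$ on $\pi(\Gamma)$. For Borel sets $A\subset\Gamma$,
\begin{equation}\label{mgraph}
C^{-1}\mu(\pi(A))\le m_G(A)\le C_L\,\mu(\pi(A)),
\end{equation}
where $C_L$ also depends on $L$. The first inequality is immediate from (\ref{vol}). For the second, let $U\supset\pi(A)$ be open. By the $5r$-covering lemma, there are disjoint balls $D(x_j,\rho_j)\subset U$, with centers in $\pi(A)$ and radii as small as we wish, whose fivefold enlargements cover $\pi(A)$. The cylinders with centers $(x_j,f(x_j))$ and radii $5(1+L)^{1/\b}\rho_j$ cover $A$, and $c_0\sum\rho_j^\a\le\mu(U)$.

The maximum principle fails for heat potentials: the potential of a measure on $X\times\{0\}$ vanishes on its support. The next lemma shows that this failure is controlled by the density of the measure. It resembles Cotlar's inequality for singular integrals, and its proof uses Doeblin's minorization argument.

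\begin{lemma}\label{max}
Let $\nu$ have compact support $K$ and bounded potential. Suppose that $G\nu\le a$ on $K$ and that $\nu(Z(z,\rho))\le a\rho^\a$ for all $z\in X'$ and $\rho>0$. Then $G\nu\le Ca$ on $X'$.
\end{lemma}

\begin{proof}
Let $\nu\ne0$, $M:=\sup G\nu$ and $z=(x,r)\notin K$. Choose $z_0=(x_0,r_0)\in K$ minimizing $\vr(z,\cdot)$, and put
\[
\rho:=\vr(z,z_0),\qquad b:=2^\b+1,\qquad\tau:=r-b\rho^\b.
\]
Let $\Lambda\ge4(b+2)^{1/\b}$ be a constant to be fixed below. Then $G\nu(z)=\sum_{j=1}^3G\nu_j(z)$, where $\nu_1,\nu_2,\nu_3$ are the restrictions of $\nu$ to
\[
\{s<\tau\},\quad\{\tau\le s\le r,\ d(x,y)<\Lambda\rho\},\quad\{\tau\le s\le r,\ d(x,y)\ge\Lambda\rho\}.
\]

a) The function $u:=G\nu_1(\cdot,\tau)$ is at most $M$, and by (CK),
\[
G\nu_1(z)=P_{r-\tau}u(x),\qquad G\nu_1(z_0)=P_{r_0-\tau}u(x_0).
\]
Both $r-\tau$ and $r_0-\tau$ lie in $[(2\rho)^\b,(b+1)\rho^\b]$, and $D(x,\rho)\subset D(x_0,2\rho)$. By (B), both $p_{r-\tau}(x,\cdot)$ and $p_{r_0-\tau}(x_0,\cdot)$ majorize $q:=c_1\rho^{-\a}1_{D(x,\rho)}$, where $c_1:=\Phi_1(1)(b+1)^{-\a/\b}$. By (\ref{vol}), $\int q\,d\mu\ge\kappa:=c_0c_1$. Hence
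\[
G\nu_1(z)=\int qu\,d\mu+\int\bigl(p_{r-\tau}(x,\cdot)-q\bigr)u\,d\mu\le G\nu_1(z_0)+(1-\kappa)M\le a+(1-\kappa)M.
\]

b) The measure $\nu_2$ is carried by $Z(z,\Lambda\rho)$, and $G(z,\cdot)\le C_0\rho^{-\a}$ on $K$. So $G\nu_2(z)\le C_0\Lambda^\a a$.

c) Let $\tau':=\tau-\rho^\b$ and $F:=X\setminus D(x,\Lambda\rho/2)$. Define $v(y,s):=P_{s-\tau'}1_F(y)$ for $s>\tau'$, and $v(y,s):=0$ otherwise. Then $P_h'v\le v$ for all $h>0$. The open set
\[
U:=\{(y,s)\colon d(x,y)>3\Lambda\rho/4,\ \tau'<s<r+\rho^\b\}
\]
contains the support of $\nu_3$. If $(y,s)\in U$, then $(s-\tau')^{1/\b}<\Lambda\rho/4$, and so $D(y,(s-\tau')^{1/\b})\subset F$. By (B) and (\ref{vol}), $v\ge c_2:=c_0\Phi_1(1)$ on $U$. Lemma \ref{dom} yields
\[
G\nu_3(z)\le\frac M{c_2}\,v(z)\le\frac M{c_2}\,\psi\Bigl(\frac\Lambda{2(b+1)^{1/\b}}\Bigr).
\]
By (\ref{tail}), we may fix $\Lambda$, independently of $\nu$ and $z$, so that this is at most $\kappa M/2$.

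Thus $G\nu\le(1+C_0\Lambda^\a)a+(1-\kappa/2)M$ off $K$, and trivially also on $K$. Since $M<\infty$, the assertion follows.
\end{proof}

Next we estimate the density of a measure which charges no horizontal graph. Let $G^*\nu(z):=\int G(w,z)\,d\nu(w)$.

\begin{lemma}\label{cone}
Let $\nu$ have compact support $K$ and vanish on all horizontal graphs. If $G\nu+G^*\nu\le\ve$ on $K$, then $\nu(Z(z_0,\rho))\le C\ve\rho^\a$ for all $z_0\in X'$ and $\rho>0$.
\end{lemma}

\begin{proof}
On the double cone
\[
W(z,h):=\{w\colon d(x,y)^\b\le|r-s|,\ 0<|r-s|\le h^\b\}
\]
we have $G(z,w)+G(w,z)\ge\Phi_1(1)h^{-\a}$. Hence
\begin{equation}\label{W}
\nu(W(z,h))\le C\ve h^\a,\qquad z\in K,\ h>0.
\end{equation}
Let $F:=K\cap\{\vr(z_0,\cdot)\le\rho\}$ and $\theta:=2^{-1-1/\b}$. For $z\in F$, define
\[
h(z):=\max\bigl\{|r-s|^{1/\b}\colon w\in F,\ d(x,y)\le\theta|r-s|^{1/\b}\bigr\}.
\]
Then $\theta h(z)\le\rho/2$. Any two points of $F_0:=\{h=0\}$ satisfy $|r-s|\le\theta^{-\b}d(x,y)^\b$. So $\ov F_0$ is a horizontal graph, and $\nu(\ov F_0)=0$.

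Let $z\in F\setminus F_0$, $h:=h(z)$, and let the maximum be attained at $z^*=(x^*,r^*)$. Consider $w\in F$ with $d(x,y)<\theta h$. By maximality, $|r-s|\le h^\b$, and hence $|r^*-s|\le2h^\b$. At least one of $|r-s|$ and $|r^*-s|$ is $\ge h^\b/2$, whereas both $d(x,y)^\b$ and $d(x^*,y)^\b$ are less than $(2\theta h)^\b=h^\b/2$. So $w\in W(z,h)\cup W(z^*,2^{1/\b}h)$. By (\ref{W}),
\[
\nu\bigl(F\cap(D(x,\theta h)\times\R)\bigr)\le C\ve h^\a.
\]
By the $5r$-covering lemma, there are countably many $z_j=(x_j,r_j)\in F\setminus F_0$ such that the balls $D(x_j,\theta h(z_j))$ cover $\pi(F\setminus F_0)$ and the balls $D(x_j,\theta h(z_j)/5)$ are disjoint. The latter lie in $D(\pi(z_0),2\rho)$, so $\sum h(z_j)^\a\le C\rho^\a$ by (\ref{vol}). Thus $\nu(F)\le C\ve\rho^\a$.
\end{proof}

\begin{proposition}\label{key}
Let $\nu\ne0$ be a finite measure with bounded potential which vanishes on all horizontal graphs. Then there is a compact $K$ such that $\nu(K)>0$ and $G(1_K\nu)$ is continuous.
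\end{proposition}

\begin{proof}
Since $\int G^*\nu\,d\nu=\int G\nu\,d\nu<\infty$, the functions
\[
g_k(z):=\int_{Z(z,1/k)}\bigl(G(z,w)+G(w,z)\bigr)\,d\nu(w)
\]
decrease to $0$ $\nu$-almost everywhere. By Egorov's theorem, they do so uniformly on a compact $K$ with $\nu(K)>0$. Let $z\in K$ and $\ve>0$. Choose $k$ with $g_k\le\ve$ on $K$, and a compact neighborhood $V$ of $z$ with $\vr<1/k$ on $V\times V$. Then $\sigma:=1_{K\cap V}\nu$ satisfies $G\sigma+G^*\sigma\le\ve$ on its support. By Lemmas \ref{cone} and \ref{max}, $G\sigma\le C\ve$ on $X'$. It remains to apply Lemma \ref{cont}.
\end{proof}

\begin{theorem}\label{structure}
Every semipolar Borel set $A\subset X'$ is the disjoint union of a polar Borel set and countably many horizontal graphs.
\end{theorem}

\begin{proof}
Let $B\subset A$ be a Borel set with $\g(B)>0$. It carries a finite measure $\nu\ne0$ with bounded potential. Since $A$ is $G$-semipolar, Proposition \ref{key} shows that $\nu(\Gamma)>0$ for some horizontal graph $\Gamma$. A compact subset of $B\cap\Gamma$ of positive $\nu$-measure is a horizontal graph of positive $\g$-measure. The proof is finished by Corollary \ref{exh} and Proposition \ref{visits}.
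\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Every semipolar set lies in a semipolar Borel set \cite[VI.5.7]{BH}. So (a) implies (c), by Theorem \ref{structure}. By (\ref{mgraph}), (c) implies (b). Finally, a set of finite measure $m_G$ lies in a Borel set of finite measure, which is semipolar by \cite{HN} or by Theorem \ref{T3}. So (b) implies (a).
\end{proof}

By (\ref{mgraph}), a horizontal graph over a $\mu$-null set is polar. This gives the following corollary. For the heat equation with $n=1$ and $S=\{0\}$, it is \cite[Proposition 5.6]{HN}.

\begin{corollary}
If $S\subset X$ and $\mu(S)=0$, then every semipolar subset of $S\times\R$ is polar.
\end{corollary}

\section{Application to the heat equation and its fractional versions}\label{heat}

Let $X=\R^n$ with Lebesgue measure $|\cdot|$, let $0<\b\le2$, and let $p_t(x,y)=p_t(x-y)$ be the kernel of $e^{-t(-\Delta)^{\b/2}}$. We put $p_t:=0$ for $t\le0$. The assumptions of Section \ref{metric} hold with $\a=n$, we have $p_{\rho^\b t}(\rho x)=\rho^{-n}p_t(x)$, and
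\begin{equation}\label{up}
p_t(x)\le Ct|x|^{-n-\b},\qquad t>0.
\end{equation}
If $\b<2$, the reverse inequality holds for $t\le L|x|^\b$, with a constant depending on~$L$; see \cite{BG60}.

For the graph $\Gamma$ of a Borel function $f\colon E\to\R$, let $\lambda_\Gamma$ be the image of Lebesgue measure on $E$ under $x\mapsto(x,f(x))$, and let
\[
I(f):=\int_E\int_E\frac{|f(x)-f(y)|}{|x-y|^{n+\b}}\,dx\,dy.
\]
We call a horizontal graph \emph{regular} if $I(f)<\infty$.

\begin{lemma}\label{reg}
If $\b>1$, then every horizontal graph is regular.
\end{lemma}

\begin{proof}
First let $n=1$. A \emph{gap} is a bounded component of $\R\setminus E$. Given $x<y$ in $E$ and $\delta>0$, we can pass from $x$ to $y$ along a finite increasing sequence in $E$, each step of which either has length at most $\delta$ or crosses exactly one gap. Along the short steps, $f$ changes by at most $L\delta^{\b-1}(y-x)$ in total. Letting $\delta\to0$, we get
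\[
|f(x)-f(y)|\le L\sum_{J\subset(x,y)}|J|^\b,
\]
where $J$ runs through the gaps. For a gap $J=(a,b)$,
\[
\int_{-\infty}^a\int_b^\infty(y-x)^{-1-\b}\,dy\,dx=\frac{|J|^{1-\b}}{\b(\b-1)}.
\]
Hence $I(f)\le2L\operatorname{diam}(E)/(\b(\b-1))$.

If $n>1$, polar coordinates for $y-x$ and Fubini's theorem give
\[
I(f)=\frac12\int_{S^{n-1}}\int_{e^\perp}I\bigl(f|_{E\cap(\xi+\R e)}\bigr)\,d\xi\,de,
\]
with the one-dimensional functional on the right. The integrand is bounded and vanishes for large $|\xi|$.
\end{proof}

\begin{proposition}\label{exact}
On every regular horizontal graph $\Gamma$, $\g=\lambda_\Gamma$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the graph of $f\colon E\to\R$, and fix $\ve>0$.

a) Let $\Sigma$ be the graph of a Borel function $\vp$ taking finitely many values $t_1<\dots<t_k$, and suppose that $u:=G\lambda_\Sigma\le\ve$ on $\Sigma$. Then $u\le1+\ve$ everywhere. Indeed, $u(\cdot,r)=0$ for $r\le t_1$, and
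\[
u(\cdot,r)=P_{r-t_j}\bigl(u(\cdot,t_j)+1_{\{\vp=t_j\}}\bigr),\qquad t_j<r\le t_{j+1},
\]
where $t_{k+1}:=\infty$. So the claim follows by induction on $j$.

b) For $h>0$ and $0\le\vartheta<1$, let $f_h:=h\lfloor f/h+\vartheta\rfloor$. The mean of $|f_h(x)-f_h(y)|$ with respect to $\vartheta$ is $|f(x)-f(y)|$. So we can fix $\vartheta$, depending on $h$, such that $I(f_h)\le I(f)$. Let $\Gamma_h$ be the graph of $f_h$. By (\ref{up}), $\int G\lambda_{\Gamma_h}\,d\lambda_{\Gamma_h}\le CI(f)$. The restriction $\sigma_h$ of $\lambda_{\Gamma_h}$ to $\{G\lambda_{\Gamma_h}\le\ve\}$ therefore has mass at least $|E|-CI(f)/\ve$, and $G\sigma_h\le1+\ve$ by a). As $|f_h-f|\le h$, a weak limit point of $\sigma_h$ for $h\to0$ is carried by $\Gamma$. It satisfies the same two bounds. Hence
\[
(1+\ve)\capa(\Gamma)\ge|E|-CI(f)/\ve.
\]
We apply this to the graphs over finitely many disjoint compact sets $E_j\subset E$ of diameter at most $\delta$ with $\sum|E_j|\ge|E|-\delta$. Since $I(f)<\infty$, the sum $\sum I(f|_{E_j})$ tends to $0$ with $\delta$. So $(1+\ve)\g(\Gamma)\ge|E|$. The same holds for all compact subsets of $\Gamma$ and all $\ve$. Thus $\g\ge\lambda_\Gamma$.

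c) Let $\nu$ be carried by $\Gamma$, $G\nu\le1$. By Proposition \ref{gm} and (\ref{mgraph}), $\nu$ is the lift of $g(y)\,dy$ for a bounded function $g$ which vanishes off $E$. Almost every $x\in E$ is a Lebesgue point of $g$ and satisfies $\int_E|f(x)-f(y)|\,|x-y|^{-n-\b}\,dy<\infty$. Fix such a point and define
\[
\vp_\rho(\eta):=\rho^{-\b}\bigl(f(x)-f(x+\rho\eta)\bigr)\quad\text{if }x+\rho\eta\in E,\qquad\vp_\rho(\eta):=0\quad\text{otherwise}.
\]
A change of variables shows that $\int_{|\eta|\le R}|\vp_\rho(\eta)|\,|\eta|^{-n-\b}\,d\eta\to0$ as $\rho\to0$, for every~$R$. So, along a sequence $\rho\to0$, we have $\vp_\rho(\eta)\to0$ and $g(x+\rho\eta)\to g(x)$ for almost all $\eta$. Since
\[
1\ge G\nu(x,f(x)+\rho^\b)=\int p_{1+\vp_\rho(\eta)}(\eta)\,g(x+\rho\eta)\,d\eta,
\]
Fatou's lemma gives $g(x)\le1$. Hence $\nu\le\lambda_\Gamma$, and therefore $\g\le\lambda_\Gamma$ on $\Gamma$.
\end{proof}

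\begin{theorem}\label{stable}
Let $0<\b\le2$. Every semipolar Borel set $A\subset\R^{n+1}$ is the disjoint union of a polar set and countably many regular horizontal graphs, given by functions $f_j\colon E_j\to\R$. For any such decomposition, $\g(A)=\sum_j|E_j|$ and
\[
\mathbb E^{(x,r)}N(A)=\sum_j\int_{E_j}p_{r-f_j(y)}(x-y)\,dy.
\]
In particular, $A$ is polar if and only if $\lambda_\Gamma(A)=0$ for every regular horizontal graph~$\Gamma$.
\end{theorem}

\begin{proof}
By Propositions \ref{visits} and \ref{exact}, only the existence of the decomposition has to be shown. For $\b=2$ it follows from Theorem \ref{structure} and Lemma \ref{reg}.

Let $\b<2$. By Theorem \ref{structure}, each non-polar Borel subset of $A$ contains a non-polar horizontal graph $\Gamma$. This graph carries a measure $\nu\ne0$ with $G\nu\le1$, and $\nu$ has a density with respect to $\lambda_\Gamma$. Choose a compact $\Gamma'\subset\Gamma$ with $\lambda_\Gamma(\Gamma')>0$ on which the density is bounded away from $0$. Then $G\lambda_{\Gamma'}$ is bounded. So $\Gamma'$ is not polar, and it is regular by the reverse of (\ref{up}). Now apply Corollary \ref{exh}.
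\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\b=2$. As $m_P$ and $m_G$ are comparable, the equivalences are a case of Theorem \ref{T2}. A polar set lies in a polar Borel set, so it meets every horizontal graph in an $m_P$-null set, by Lemma \ref{reg}, Proposition \ref{exact} and (\ref{mgraph}). The converse follows from (c), because $m_P$-null sets are polar.
\end{proof}

\begin{remarks}\label{rem}{\rm
1. Let $n=1$, $\b=2$, and let $E\subset[0,1]$ be a nowhere dense compact set with $|E|>0$. The function $f(x):=\int_0^x\operatorname{dist}(\xi,E)\,d\xi$ is strictly increasing and satisfies (\ref{hor-heat}) on $E$. Its graph over $E$ is semipolar and not polar, although it meets each horizontal line in at most one point.

2. Lemma \ref{reg} fails for $\b=1$. Let $f(x):=x_1$ on $[0,1]^n$. By Lebesgue's density theorem, $I(f|_F)=\infty$ whenever $|F|>0$. So the graph of $f$ is polar, by Theorem~\ref{stable}. In particular, the last assertion of Theorem \ref{T1} does not extend to all heat kernels of Theorem \ref{T2}.
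}\end{remarks}

\section{A counterexample on the infinite-dimensional torus}\label{torus}

Let $X:=(\R/\mathbb Z)^\N$ with normalized Haar measure $\mu$. We use one of the Gaussian semigroups studied by Berg \cite{Be}:
\[
p_t(x,y):=\prod_{k=1}^\infty\theta_{k^2t}(x_k-y_k),\qquad\theta_t(\xi):=\sum_{j\in\mathbb Z}\frac{e^{-(\xi+j)^2/4t}}{\sqrt{4\pi t}}=\sum_{j\in\mathbb Z}e^{-4\pi^2j^2t}\cos2\pi j\xi.
\]
The product converges uniformly for $t$ bounded away from $0$. So $p$ is continuous and strictly positive, (CK) holds, and $P_t1=1$. Moreover, $p_t(x,x)\ge\theta_t(0)\to\infty$ as $t\to0$. The function $\ell(t):=\log\max\theta_t=\log\theta_t(0)$ is positive and decreasing, and
\[
\sum_k\ell(k^2t)\le\int_0^\infty\ell(u^2t)\,du=Ct^{-1/2}.
\]
If $x_0\ne y_0$, then one factor of $p_t(x,y)$ is at most $e^{-c/t}$ for $(x,y)$ near $(x_0,y_0)$ and small $t$. Hence $p_t(x,y)\to0$ as $(x,y,t)\to(x_0,y_0,0)$.

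Since $X$ is compact, all assumptions of \cite[Section 6]{HN} are now verified. By \cite[Theorem 6.2]{HN}, the kernel $G(z,w):=1_{\{r>s\}}p_{r-s}(x,y)$ satisfies (i)--(iii) and is a Green function for the space-time process on $X\times\R$.

\begin{theorem}\label{counter}
The compact set $A:=X\times\{0\}$ is semipolar, and $\g(A)=1$. But $A$ is not the union of a polar set and countably many sets of finite measure $m_G$.
\end{theorem}

\begin{proof}
a) Identify $A$ with $X$, and let $\nu$ be the measure $\mu$ placed on $A$. Then $G\nu=1_{\{r>0\}}$. If $\sigma$ is a measure on $A$ with $G\sigma\le1$, then, for continuous $\vp\ge0$,
\[
\int\vp\,d\sigma=\lim_{t\to0}\int P_t\vp\,d\sigma=\lim_{t\to0}\int\vp\,G\sigma(\cdot,t)\,d\mu\le\int\vp\,d\mu.
\]
So $\g=\nu$ on $A$, and $A$ is semipolar by Theorem \ref{T3} and \cite[Proposition 4.1]{HN}. Started at $(x,r)$, $r>0$, the process hits $A$ with distribution $p_r(x,\cdot)\mu$. Hence polar sets are $\nu$-null. We shall show that sets of finite measure $m_G$ are $\nu$-null as well.

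b) For a function $u\ge0$ on a measure space, let $[u]$ be the supremum, over $\lambda>0$, of $\lambda$ times the measure of $\{u>\lambda\}$. We claim that
\begin{equation}\label{weak}
\lim_{t\to0}\,[p_t(0,\cdot)]=0.
\end{equation}
Fix $N\in\N$ and write $p_t(0,\cdot)=F_tH_t$, where $F_t$ is the product of the first $N$ factors. Since $\int H_t\,d\mu=1$, Fubini's theorem gives $[F_tH_t]\le[F_t]$. On the cube $Q:=[-\frac12,\frac12)^N$ we have $F_t=g_t+e_t$. Here $g_t$ is a centered Gaussian density on $\R^N$, $e_t\ge0$, and $\int_Qe_t=\int_{\R^N\setminus Q}g_t\to0$ as $t\to0$. The level sets of $g_t$ are ellipsoids. Computing their volumes and using Stirling's inequality, we find
\[
[g_t]=\sup_{u>0}\frac{u^{N/2}e^{-u}}{\Gamma(N/2+1)}\le(\pi N)^{-1/2}.
\]
Therefore $[F_t]\le2(\pi N)^{-1/2}+2\int_Qe_t$. As $N$ is arbitrary, (\ref{weak}) follows.

c) Given $\ve>0$, choose $t_0$ such that $[p_t(0,\cdot)]\le\ve$ for $t\le t_0$, and let $\rho<1/\max p_{t_0}$. The ball $B((x,r),\rho)$ misses $A$ unless $0<r<t_0$. In that case, by translation invariance,
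\[
\nu\bigl(B((x,r),\rho)\bigr)=\mu\bigl(\{p_r(x,\cdot)>1/\rho\}\bigr)\le\ve\rho.
\]
So the outer $\nu$-measure of any set $S$ is at most $\ve\,m_G(S)$, for every $\ve>0$. Thus sets of finite measure $m_G$ are $\nu$-null. Since $\nu(A)=1$, the proof is complete.
\end{proof}

\end{document}
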